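\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\epsilon{\varepsilon}
\def\bR{\mathbb{R}}
\def\bN{\mathbb{N}}
\def\rd{\bR^d}
\def\rdd{\bR^{2d}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\cU{\mathcal{U}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We determine when the propagator of a degenerate parabolic operator $\partial_t+a^w+ib^w$ has its symbol in $S^0_{0,0}$, uniformly for bounded times. The symbols may have arbitrary order, and every $a\geq0$ with bounded derivatives of order $\geq4$ is allowed. For time-independent symbols the necessary and sufficient condition is one pointwise inequality, which involves a Melin-type trace of $a$ and the Hessian of $a$ in the direction of the Hamilton field of $b$. The same inequality characterizes linear wellposedness in the scale of weighted modulation spaces. We also treat time-dependent symbols and an additional dispersive term, and deduce local wellposedness of semilinear problems in $M^{p,1}_s$. For Ginzburg--Landau operators with complex potentials, the condition is necessary for wellposedness in any single space $M^{p,1}_s$ with $s>0$.
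\end{abstract}

\title[A sharp phase space criterion for parabolic equations]{A sharp phase space criterion for degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Modulation spaces allow one to solve nonlinear evolution equations with data that have almost no smoothness and little decay \cite{bo,wzg}. The spaces $M^{p,1}_s$, $s\geq0$, are algebras, so the main difficulty is linear: one has to know that the propagator does not tear Gabor wave packets apart. Here we ask which degenerate parabolic operators have this property.

Write $z=(x,\xi)\in\rdd$, and let $S^{(k)}_{0,0}$ be the class of smooth symbols whose derivatives of order $\geq k$ are bounded; $S^0_{0,0}$ is the case $k=0$. Nicola \cite{nicola} studied $\partial_t+a^w+ib^w$ with real, time-dependent symbols
\begin{equation}\label{old}
a\in S^{(2)}_{0,0},\qquad a\geq -C,\qquad b\in S^{(1)}_{0,0}.
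\end{equation}
He proved that the propagator has its symbol in $S^0_{0,0}$, and deduced local wellposedness in $M^{p,1}_s$ for analytic nonlinearities. We replace \eqref{old} by a condition that allows symbols of any order and that, for time-independent symbols, is necessary as well as sufficient.

Fix $T>0$ and let
\begin{equation}\label{L}
L=\partial_t+a^w(t,x,D)+ib^w(t,x,D)+ih^w(t,x,D),
\end{equation}
with $a,b,h$ real. The drift $b$ will be controlled by the diffusion $a$, whereas the dispersive term $h$ need not be. We assume the following, uniformly for $t\in[0,T]$.
\begin{itemize}
\item[\bf (i)] $a,b\in S^{(k)}_{0,0}$ for some $k$, which we may take $\geq5$, and $h\in S^{(2)}_{0,0}$.
\item[\bf (ii)] $a\geq0$, and for every $\epsilon>0$ there is $C_\epsilon$ such that $|\partial_z^\alpha a|\leq\epsilon a+C_\epsilon$ for $|\alpha|=4$.
\item[\bf (iii)] $a,b,h$ are continuous in $t$ for each fixed $z$.
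\end{itemize}
A bound $a\geq-C$ would serve equally well, since adding a constant to $a$ multiplies the propagator by an exponential. Condition {\bf (ii)} holds for all nonnegative $a\in S^{(4)}_{0,0}$, the class in Bony's form of the Fefferman--Phong inequality \cite{bony}. It also holds for even powers of linear forms, and it is stable under sums.

Put $c=a+ib$ and $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. Let $a''$ be the Hessian of $a$ in $z$ and $H_b=J\nabla b$ the Hamilton field of $b$. Define
\begin{gather*}
\mu^0_c=a+\big|\tr\big((Ja'')^2\big)\big|^{1/2},\qquad
\mu_c=\mu^0_c+|a''H_b\cdot H_b|^{1/3},\\
\Lambda=\Lambda_c=a+\sum_{1\leq|\alpha|<k}|\partial_z^\alpha c|.
\end{gather*}
Where $a''\geq0$, the second term of $\mu_c^0$ is comparable to the positive trace of Melin \cite{melin}. Our last hypothesis is the essential one.
\begin{itemize}
\item[\bf (iv)] Either
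\begin{equation}\tag{A}\label{A}
|\nabla c|\leq C_0(1+\mu_c^0)\quad\text{on }[0,T]\times\rdd,
\end{equation}
or $a,b$ are independent of $t$, $h=0$, and
\begin{equation}\tag{B}\label{B}
|\nabla c|\leq C_0(1+\mu_c)\quad\text{on }\rdd.
\end{equation}
\end{itemize}
A nonnegative $a\in S^{(2)}_{0,0}$ satisfies $|\nabla a|\leq C\sqrt a$, so \eqref{old} is a special case of \eqref{A}. Another example is
\[
a=\sum_j\big(\alpha_j(t)\xi_j^{2l_j}+\beta_j(t)x_j^{2n_j}\big),\qquad
b=\sum_j\big(\tilde\alpha_j(t)\xi_j^{2l_j+1}+\tilde\beta_j(t)x_j^{2n_j+1}\big),
\]
with continuous, possibly vanishing coefficients such that $|\tilde\alpha_j|\leq C\alpha_j$ and $|\tilde\beta_j|\leq C\beta_j$.

As in \cite{nicola}, the nonlinearity is
\begin{equation}\label{nonlin}
\mathcal N(t,x,u)=G(t,x)F(u),\qquad G\in C([0,T];M^{\infty,1}_s),
\end{equation}
where $F(u)$ is an everywhere absolutely convergent power series in $u,\bar u$ with $F(0)=0$. Solutions of the nonlinear problem are understood in the sense of Duhamel's formula.

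\begin{theorem}\label{thm1}
Assume {\bf (i)--(iv)}, \eqref{nonlin}, and
\begin{equation}\label{hcond}
|\nabla_xh(t,x,\xi)-\nabla_xh(t,0,\xi)|\leq C.
\end{equation}
Let $1\leq p\leq\infty$, $s\geq0$, and let $X$ be the closure of $\cS(\rd)$ in $M^{p,1}_s$, so that $X=M^{p,1}_s$ if $p<\infty$. For each $\rho>0$ there is $T_0\in(0,T]$ such that, whenever $\|u_0\|_X\leq\rho$, the problem
\[
Lu=\mathcal N(t,x,u),\qquad u(0)=u_0
\]
has exactly one solution in $C([0,T_0];X)$. On this ball the solution is a Lipschitz function of $u_0$.
\end{theorem}

Condition \eqref{hcond} admits the Schr\"odinger term $h=|\xi|^2$ and the transport term $h=x_1\xi_2$ of Kolmogorov's equation.

Theorem \ref{thm1} rests on the following description of the linear flow. Here $g$ is the normalized Gaussian, $\pi(z)$ is the phase space shift, and $\chi_{t,\tau}$ is the Hamilton flow of $h$ from time $\tau$ to time $t$.

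\begin{theorem}\label{thm2}
Assume {\bf (i)--(iv)}. For $t_0\in[0,T)$ and $u_0\in\cS(\rd)$, the problem $Lu=0$, $u(t_0)=u_0$ has a unique solution $u(t)=S(t,t_0)u_0$ in $C^1([t_0,T];\cS(\rd))$. For every $N$,
\begin{multline}\label{gabor}
|\langle S(t,t_0)\pi(z)g,\pi(w)g\rangle|\\
\leq C_N\Big(1+|w-\chi_{t,t_0}z|+\int_{t_0}^t\Lambda(\tau,\chi_{\tau,t}w)\,d\tau\Big)^{-N}
\end{multline}
for all $z,w\in\rdd$ and $0\leq t_0\leq t\leq T$. In particular, if $h=0$, the Weyl symbols of the operators $S(t,t_0)$ form a bounded subset of $S^0_{0,0}$.
\end{theorem}

For time-independent symbols there is a converse.

\begin{theorem}\label{thm3}
Let $a,b$ be independent of $t$ and satisfy {\bf (i), (ii)}, and let $h=0$. Fix $1\leq p,q\leq\infty$. The following are equivalent.
\begin{itemize}
\item[\rm (a)] Inequality \eqref{B} holds for some $C_0$.
\item[\rm (b)] There are operators $S(t)$, $0\leq t\leq T$, with Weyl symbols bounded in $S^0_{0,0}$, such that $u(t)=S(t)u_0$ solves $Lu=0$, $u(0)=u_0$ in $C([0,T];\cS')$ for every $u_0\in\cS$.
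\item[\rm (c)] For every $u_0\in\cS$ this problem has a solution in $C([0,T];\cS')$ such that, for every polynomially moderate weight $m\geq1$,
\[
\sup_{0\leq t\leq T}\|u(t)\|_{M^{p,q}_m}\leq C_m\|u_0\|_{M^{p,q}_m},
\]
with $C_m$ independent of $u_0$.
\end{itemize}
\end{theorem}

For the diffusions of \cite{nicola}, that is $a\in S^{(2)}_{0,0}$, inequality \eqref{B} reduces to $|\nabla b|\leq C(1+a)$. This is therefore the exact replacement for the hypothesis $|\nabla b|\leq C$. For diffusions of higher order both Hessian terms matter. For instance, if $d=1$ and $n\in\bN$, the symbol
\begin{equation}\label{example}
c=(1+x^2)\xi^2+ix^n
\end{equation}
satisfies (a)--(c) if and only if $n=3$. Thus a drift of exactly the right size can create the pseudodifferential structure. Remarks \ref{rem1}--\ref{rem3} verify this example, explain in what sense \eqref{A} is sharp, and show that the small $\epsilon$ in {\bf (ii)} is needed.

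For the Ginzburg--Landau operator with a complex potential, which includes the heat and Schr\"odinger operators, the restriction on fourth derivatives can be dropped. Moreover, a single one of the spaces in Theorem \ref{thm1} then detects the condition.

\begin{theorem}\label{thm4}
Let $L=\partial_t-\nu\Delta+V(x)$, where $\nu\in\mathbb C$, $\re\nu\geq0$, and $V$ is smooth, with $\re V\geq0$ and bounded derivatives of all orders $\geq k$ for some $k$. Fix $1\leq p\leq\infty$ and $s>0$. The conclusion of Theorem \ref{thm1} holds if and only if
\begin{equation}\label{Vcond}
|\nabla V|\leq C_0(1+\re V)\quad\text{for some }C_0.
\end{equation}
The condition is necessary already for $\mathcal N=0$, and sufficient also for $s=0$.
\end{theorem}

Let us compare these results with earlier work. After \cite{nicola}, dissipative equations in modulation spaces were studied for elliptic symbols of higher order \cite{cwww}, for the Hermite operator and its powers \cite{bmntt,cordero}, and for anharmonic oscillators \cite{ccdkr,dkm}. Semigroups with complex quadratic symbols, whose $L^2$ theory is developed in \cite{hps}, were analyzed in \cite{trapasso,grt}. These papers rely on ellipticity or on the quadratic structure. They also treat questions that we leave aside, such as large time decay and nonlinearities with derivatives. For Schr\"odinger equations see \cite{cnr,kki}.

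Bounds of the form \eqref{gabor}, for symbols with bounded or suitably integrable second derivatives, are due to Koch and Tataru \cite{kt,tataru}; versions with damping appear in \cite{mmt,mt}. We claim no novelty for \eqref{gabor} when $a\in S^{(2)}_{0,0}$ and $b=0$. For classical symbols under Melin's condition, C.~Iwasaki and N.~Iwasaki \cite{iwasaki} constructed a parabolic parametrix of type $(1/2,1/2)$. To our knowledge, the criterion \eqref{B} is new, and so is wellposedness for the general degenerate class above.

From \cite{nicola} we take the idea of conjugating the equation by phase space shifts and reading the symbol class off the Gabor matrix. The energy estimate used there requires $\nabla b$ and $a''$ to be bounded. Instead, we rescale time at each point of phase space and approximate the symbol by a polynomial. Under {\bf (iv)} the limiting polynomials generate decaying evolutions, and this yields a maximum principle for the short-time Fourier transform. If \eqref{B} fails, one of the limits has an orbit that is unbounded in $\cS$. The use of a family of limiting polynomials, closed under translations and further limits, is borrowed from the work of Helffer and Nourrigat on maximal estimates \cite{hn1,hn2}. Freezing the value of an elliptic symbol on unit boxes, as in \cite{cwww}, corresponds to the case where all limits are constants.

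Section 2 fixes the notation and Section 3 studies the polynomial models. Theorems \ref{thm2} and \ref{thm1} are proved in Sections 4 and 5, and Theorems \ref{thm3} and \ref{thm4} in Sections 6 and 7.

\section{Notation}

We write $\cS=\cS(\rd)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\rd)$. Let $\pi(z)f(y)=e^{i\xi\cdot y}f(y-x)$, $g(y)=\pi^{-d/4}e^{-|y|^2/2}$ and $V_gf(z)=\langle f,\pi(z)g\rangle$. Then
\begin{equation}\label{moyal}
\langle f,\phi\rangle=(2\pi)^{-d}\int V_gf\,\overline{V_g\phi}\,dz.
\end{equation}
The topology of $\cS$ is given by the norms
\[
\|\phi\|_N=(2\pi)^{-d}\int|V_g\phi(\zeta)|(1+|\zeta|)^N d\zeta,
\]
and bounded subsets of $\cS$ are relatively compact.

A continuous weight $m>0$ is polynomially moderate if $m(z+\zeta)\leq Cm(z)(1+|\zeta|)^N$ for some $C,N$. The norm of $f$ in $M^{p,q}_m$ is the $L^q_\xi L^p_x$ norm of $mV_gf$. We write $M^{p,q}_s$ if $m=\langle\xi\rangle^s$, and $M^\infty_m=M^{\infty,\infty}_m$. We use the standard facts \cite{cr,book}
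\begin{equation}\label{alg}
M^{p,q}_m\hookrightarrow M^\infty_m,\quad M^{p,1}_s\hookrightarrow M^{\infty,1}_s,\quad
\|fv\|_{M^{p,1}_s}\leq C\|f\|_{M^{\infty,1}_s}\|v\|_{M^{p,1}_s}
\end{equation}
for $s\geq0$. Let $\cH=-\Delta+|x|^2$ and let $Q^r$, $r\in\bR$, be the space with norm $\|\cH^{r/2}f\|$. It equals $M^{2,2}_m$ for $m=(1+|z|)^r$, so that for this weight
\begin{equation}\label{emb}
Q^r\hookrightarrow M^\infty_m\hookrightarrow Q^{r-d-1}.
\end{equation}
The inclusion $Q^r\hookrightarrow Q^{r'}$ is compact for $r>r'$.

The Weyl quantization of a symbol $e$ is
\[
e^wf(x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi}\,e\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi.
\]
Composing $e$ with an affine symplectic map conjugates $e^w$ by a unitary automorphism of $\cS$ \cite[Theorem 18.5.9]{hormander}. In particular, $\pi(z)^*e^w\pi(z)=e(z+\cdot)^w$. By \cite{ibero,tataru}, a family of continuous operators $A:\cS\to\cS'$ has Weyl symbols bounded in $S^0_{0,0}$ if and only if
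\[
|\langle A\pi(z)g,\pi(w)g\rangle|\leq C_N(1+|w-z|)^{-N}
\]
for every $N$, uniformly over the family.

Let $\cE$ be the Fr\'echet space of smooth symbols with finite seminorms $\sup_\zeta(1+|\zeta|)^{-k-1}|\partial^\alpha e(\zeta)|$. The map $(e,\phi)\mapsto e^w\phi$ is continuous from $\cE\times Q^r$ to $Q^{r-k-1}$ for all $r$, hence from $\cE\times\cS$ to $\cS$; see \cite[Chapter 1]{nr}. We set
\[
e_z(\zeta)=e(z+\zeta)-i\im e(z).
\]
This depends continuously on $(z,e)\in\rdd\times\cE$.

By {\bf (iii)}, $c(t,z)$ is bounded in $t$ for each $z$. Taylor's formula and polynomial interpolation then give $|\partial^\alpha c(t,z)|\leq C_\alpha(1+|z|)^k$. Hence the symbols $c(t)$ form a relatively compact subset of $\cE$, and {\bf (iii)} implies that $t\mapsto c(t)$ is continuous in $\cE$. The same applies to $h$. Since $h''$ is bounded, the maps $\chi_{t,\tau}$, $t,\tau\in[0,T]$, are uniformly bi-Lipschitz and $1+|\chi_{t,\tau}z|\asymp1+|z|$. Taylor's formula also gives
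\begin{equation}\label{temperate}
1+\Lambda(t,z+\zeta)\leq C(1+|\zeta|)^k(1+\Lambda(t,z)).
\end{equation}

\section{Preliminary estimates for polynomial models}

Let $\cP$ be the cone of polynomials $P=P_1+iP_2$ on $\rdd$ of degree $<k$, with $P_1,P_2$ real, such that $P_2(0)=0$, $P_1\geq0$ and $\deg P_1\leq2$. Define
\begin{align*}
\cK_A(C_0)&=\{P\in\cP:\ \Lambda_P(0)=1,\ |\nabla P|\leq C_0\mu^0_P\text{ on }\rdd\},\\
\cK_B(C_0)&=\{P\in\cP:\ \Lambda_P(0)=1,\ |\nabla P|\leq C_0\mu_P\text{ on }\rdd\}.
\end{align*}
These sets are compact and invariant under complex conjugation.

\begin{lemma}\label{limits}
Assume {\bf (i), (ii)}. Let $K_n\geq0$ and $\kappa_n\to\infty$, and suppose that $K_n+\Lambda(t_n,z_n)=O(\kappa_n)$. Then a subsequence of
\[
e_n=\kappa_n^{-1}\big(K_n+c(t_n)_{z_n}\big)
\]
converges in $\cE$ to some $P\in\cP$. If $\kappa_n=K_n+\Lambda(t_n,z_n)$, then $\Lambda_P(0)=1$. In that case $P\in\cK_A(C_0)$ under \eqref{A}, and $P\in\cK_B(C_0)$ under \eqref{B}.
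\end{lemma}

\begin{proof}
The Taylor polynomial of $e_n$ of degree $k-1$ at $0$ has bounded coefficients, and the remainder is $O(\kappa_n^{-1})$ in $\cE$. So a subsequence converges to a polynomial $P$ with $P_1\geq0$ and $P_2(0)=0$. By {\bf (ii)}, $|\partial^\alpha P_1|\leq\epsilon P_1$ for $|\alpha|=4$ and all $\epsilon>0$. Thus $\deg P_1\leq3$, and nonnegativity forces $\deg P_1\leq2$.

The quantities $\Lambda,\mu^0,\mu$ are positively homogeneous of degree one in the symbol. Hence $\Lambda_{e_n}(0)=1$ if $\kappa_n=K_n+\Lambda(t_n,z_n)$. Moreover, \eqref{A} gives $|\nabla e_n|\leq C_0(\kappa_n^{-1}+\mu^0_{e_n})$, and similarly for \eqref{B}. Now let $n\to\infty$.
\end{proof}

For $P\in\cP$ write $P_1=\gamma+\sum_{j=1}^n\ell_j^2$, where $\gamma\geq0$, $n\geq0$, and the $\ell_j$ are real affine functions with independent gradients. A direct computation gives $\tr((JP_1'')^2)=-4\sum_{j,l}\{\ell_j,\ell_l\}^2$, in terms of the constant Poisson brackets. Hence
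\[
\mu_P^0=\omega_P+\sum_{j=1}^n\ell_j^2,\qquad
\omega_P:=\gamma+2\Big(\sum_{j,l}\{\ell_j,\ell_l\}^2\Big)^{1/2}.
\]
Put
\[
E_P(\phi)=\re\langle P^w\phi,\phi\rangle=\gamma\|\phi\|^2+\sum_{j=1}^n\|\ell_j^w\phi\|^2\geq0.
\]
Heisenberg's inequality $|\{\ell_j,\ell_l\}|\,\|\phi\|^2\leq\|\ell_j^w\phi\|^2+\|\ell_l^w\phi\|^2$ yields
\begin{equation}\label{heis}
\omega_P\|\phi\|^2\leq C_dE_P(\phi).
\end{equation}
We study the model equation
\begin{equation}\label{model}
\partial_\sigma\phi+P^w\phi=0,\qquad\sigma\geq0.
\end{equation}
Since $E_P\geq0$, its $\cS$-valued solutions are determined by $\phi(0)$.

\begin{lemma}\label{form}
If $P\in\cK_A(C_0)$, then $\omega_P>0$, $\deg P\leq3$, and
\begin{equation}\label{formbound}
|\langle(\partial^\alpha P)^w\phi,\psi\rangle|\leq CE_P(\phi)^{1/2}E_P(\psi)^{1/2},\qquad\alpha\neq0,\quad\phi,\psi\in\cS,
\end{equation}
with $C$ depending only on $C_0$ and $d$.
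\end{lemma}

\begin{proof}
The gradient of $P$ grows at most quadratically, so $\deg P\leq3$. From $|\nabla\mu_P^0|=|\nabla P_1|\leq C_0\mu^0_P$ we get $\mu^0_P(z+\zeta)\leq e^{C_0|\zeta|}\mu^0_P(z)$. If $\omega_P=\min\mu_P^0$ were zero, then $\mu_P^0$ and $\nabla P$ would vanish identically, contrary to $\Lambda_P(0)=1$. By equivalence of norms on quadratic polynomials, for $\alpha\neq0$,
\begin{equation}\label{allder}
|\partial^\alpha P(z)|\leq C\sup_{|\zeta|\leq1}|\nabla P(z+\zeta)|\leq C'\mu_P^0(z).
\end{equation}
Thus $\partial^\alpha P$ is bounded, hence constant, on each fiber of $\ell=(\ell_1,\dots,\ell_n)$. We may write $\partial^\alpha P=\omega_PW(\ell/\sqrt{\omega_P})$, where the polynomial $W$ satisfies $|W(y)|\leq C'(1+|y|^2)$ on $\bR^n$. With $\ell_0=\sqrt{\omega_P}$, this means that
\[
\partial^\alpha P=\sum_{j,l=0}^nw_{jl}\ell_j\ell_l,\qquad|w_{jl}|\leq C''.
\]
Since $(\ell_j\ell_l)^w=\frac12(\ell_j^w\ell_l^w+\ell_l^w\ell_j^w)$, the bound \eqref{formbound} follows from the Cauchy--Schwarz inequality and \eqref{heis}.
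\end{proof}

\begin{lemma}\label{stable}
Let $\cK=\cK_A(C_0)$. There is a compact set $\cB\subset\cS$ with the following property. For each open neighborhood $\cU$ of $0$ in $\cS$ there is $R>0$ such that, for every step function $P:[0,R]\to\cK$, equation \eqref{model} has a continuous, piecewise $C^1$ solution $\phi:[0,R]\to\cB$ with $\phi(0)=g$, and $\phi(\sigma_*)\in\cU$ for some $\sigma_*\in[0,R]$.
\end{lemma}

\begin{proof}
Let $R$ be arbitrary for the moment, and add $\delta\cH^2$, $0<\delta\leq1$, to $P(\sigma)^w$. We have $P(\sigma)^w:Q^r\to Q^{r-3}$ and
\[
\|e^{-\sigma\delta\cH^2}\|_{Q^{r-3}\to Q^r}\leq C(\delta\sigma)^{-3/4}.
\]
So Duhamel's formula is a Volterra equation with an integrable kernel, and it has a unique solution $\phi_\delta\in C([0,R];Q^r)$ for every $r$. This solution is therefore continuous and piecewise $C^1$ with values in $\cS$.

The symbol $e$ of $\cH^2$ is a real polynomial of degree $4$, and so $|\langle(\partial^\alpha e)^w\phi,\psi\rangle|\leq C\|\cH\phi\|\,\|\cH\psi\|$. Hence $P^\delta=P(\sigma)+\delta e$ satisfies \eqref{formbound} with $E^\delta(\phi)=E_{P(\sigma)}(\phi)+\delta\|\cH\phi\|^2$ in place of $E_P(\phi)$, uniformly in $\delta$ and $\sigma$.

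Let $Z$ be a finite product of operators $x_j$ and $D_j$. The commutator $[Z,(P^\delta)^w]$ is a linear combination, with universal coefficients, of operators $(\partial^\alpha P^\delta)^wZ'$, where $\alpha\neq0$ and $Z'$ is a shorter product. Therefore
\[
\frac d{d\sigma}\|Z\phi_\delta\|^2+E^\delta(Z\phi_\delta)\leq C_Z\sum_{Z'}E^\delta(Z'\phi_\delta).
\]
Induction on the length of $Z$, starting from $Z=I$, gives
\[
\sup_\sigma\|Z\phi_\delta(\sigma)\|^2+\int_0^RE^\delta(Z\phi_\delta)\,d\sigma\leq C_Z',
\]
with $C'_Z$ independent of $\delta$, $R$ and the step function. Thus all $\phi_\delta$ take values in one compact set $\cB\subset\cS$. They are equicontinuous by the equation. A subsequence therefore converges, as $\delta\to0$, to a solution $\phi$ of \eqref{model} with values in $\cB$.

Finally, $\frac d{d\sigma}\|\phi\|^2=-2E_{P(\sigma)}(\phi)$, so $\int_0^RE_{P(\sigma)}(\phi)\,d\sigma\leq1/2$. By \eqref{heis} and Lemma \ref{form}, the continuous function $(P,\psi)\mapsto E_P(\psi)$ is positive on the compact set $\cK\times(\cB\setminus\cU)$. Let $E_0>0$ be a lower bound for it there. If $R>1/(2E_0)$, then $\phi$ must enter $\cU$.
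\end{proof}

The remaining models can be solved explicitly.

\begin{lemma}\label{degenerate}
Let $P\in\cP$ satisfy $P\neq0$, $\omega_P=0$ and $|\nabla P|\leq C(1+P_1)$. Then $D_P:=P_1''H_{P_2}\cdot H_{P_2}$ is a nonnegative constant, and \eqref{model} has a solution in $C^1([0,\infty);\cS)$ for every datum in $\cS$. If $D_P>0$, all these solutions tend to $0$ in $\cS$ as $\sigma\to\infty$. If $D_P=0$, at least one of them is unbounded in $\cS$.
\end{lemma}

\begin{proof}
Here $\gamma=0$ and the $\ell_j$ Poisson commute. After an affine symplectic change of variables, which preserves $D_P$, we have $P_1=|\xi'|^2$, where $x=(x',x'')\in\bR^n\times\bR^{d-n}$.

Put $y=(x,\xi'')$. The polynomial $\nabla P_2$ is bounded for fixed $\xi'$, so it depends on $\xi'$ only. Then $\partial_{\xi'}\partial_yP_2=\partial_y\partial_{\xi'}P_2=0$, so $\partial_yP_2$ is constant. Hence
\[
P=f(\xi')+i\beta\cdot x'+i\ell(x'',\xi''),\qquad\re f=|\xi'|^2,
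\]
with $f$ a polynomial, $\beta\in\bR^n$, and $\ell$ a real linear form. In particular $D_P=2|\beta|^2$. Denoting by a hat the Fourier transform in $x'$, the solution is
\[
\hat\phi(\sigma,\xi',\cdot)=\exp\Big(-\int_0^\sigma f(\xi'+\tau\beta)\,d\tau\Big)\,e^{-i\sigma\ell^w}\hat\phi(0,\xi'+\sigma\beta,\cdot).
\]
Up to a unimodular factor, $e^{-i\sigma\ell^w}$ is the phase space shift by $\sigma H_\ell$. Also $\int_0^\sigma|\xi'+\tau\beta|^2d\tau\geq|\beta|^2\sigma^3/12$. So each Schwartz seminorm of $\phi(\sigma)$ is $O\big((1+\sigma)^Me^{-|\beta|^2\sigma^3/12}\big)$ for some $M$. This settles the case $\beta\neq0$.

Let $\beta=0$ and take $\phi(0)=g$ in the new variables. If $n=0$, then $\ell\neq0$ because $P\ne0$, and the shifts of $g$ are unbounded in $\cS$. If $n\geq1$, then $\|\phi(\sigma)\|\to0$ by dominated convergence. A bounded orbit would thus tend to $0$ in $\cS$, by compactness. This is impossible, because the $L^2(\bR^{d-n})$ norm of $\hat\phi(\sigma,0,\cdot)$ (its modulus, if $n=d$) is a nonzero constant.
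\end{proof}

\begin{corollary}\label{stableB}
Let $P\in\cK_B(C_0)$ and let $\cU$ be an open neighborhood of $0$ in $\cS$. There are $R_P\geq0$ and a $C^1$ solution $\phi_P:[0,R_P]\to\cS$ of \eqref{model} with $\phi_P(0)=g$ and $\phi_P(R_P)\in\cU$.
\end{corollary}

\begin{proof}
Since $P_1''$ is constant, $|\nabla P|\leq C(1+P_1+|\nabla P|^{2/3})$, and so $|\nabla P|\leq C'(1+P_1)$. If $\omega_P>0$, then $P\in\cK_A(C'')$ for some $C''$, and Lemma \ref{stable} applies. If $\omega_P=0$, we use Lemma \ref{degenerate}. Here $D_P>0$: otherwise $\mu_P=\mu^0_P$ and $P\in\cK_A(C_0)$, which contradicts Lemma \ref{form}.
\end{proof}

\section{The linear problem: proof of Theorem \ref{thm2}}

Extend $a,b,h$ to negative times by their values at $t=0$. Fix $(t,z)\in[0,T]\times\rdd$, and for $\tau\leq t$ put $z(\tau)=(x(\tau),\xi(\tau))=\chi_{\tau,t}z$. Differentiating the definition of $\pi$ gives
\[
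\pi(z(\tau))^*\partial_\tau\pi(z(\tau))=i\dot\xi\cdot x-il_\tau^w,\qquad l_\tau(\zeta)=\nabla h(\tau,z(\tau))\cdot\zeta.
\]
Let $U(\tau)=e^{i\theta(\tau)}\pi(z(\tau))$, where $\theta(t)=0$ and $\dot\theta=-\dot\xi\cdot x-(b+h)(\tau,z(\tau))$. For a constant $K\geq1$ we obtain
\begin{equation}\label{frame}
U^*(L+K)U=\partial_\tau+c^K(\tau)^w,\qquad c^K(\tau)=K+c(\tau)_{z(\tau)}+ir_\tau,
\end{equation}
where $r_\tau(\zeta)=h(\tau,z(\tau)+\zeta)-h(\tau,z(\tau))-l_\tau(\zeta)$. By {\bf (i)}, $r_\tau$ is bounded in $\cE$, uniformly in $t,z,\tau$.

We first construct approximate solutions of the adjoint equation which start from $g$ and become small.

\begin{lemma}\label{test}
Given $N\in\bN$ and $\eta>0$, there are $K\geq1$ and $R,B>0$ with the following property. For each $(t,z)$ there are $t_*\leq t$ and a continuous, piecewise $C^1$ map $\varphi:[t_*,t]\to\cS$ such that
\begin{gather*}
\varphi(t)=g,\qquad\|\varphi(t_*)\|_N\leq\eta,\qquad\sup_\tau\|\varphi(\tau)\|_N\leq B,\\
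\int_{t_*}^t\Lambda(\tau,z(\tau))\,d\tau\leq R,\qquad
\int_{t_*}^t\big\|\big(-\partial_\tau+(\overline{c^K})^w\big)\varphi\big\|_N\,d\tau\leq\eta.
\end{gather*}
\end{lemma}

\begin{proof}
Put $\kappa(\tau)=K+\Lambda(\tau,z(\tau))$ and use the new time $\sigma=\int_\tau^t\kappa\in[0,\infty)$. The symbol $e(\sigma)=\overline{c^K(\tau)}/\kappa(\tau)$ is continuous in $\sigma$ with values in $\cE$. Let $\cU=\{\phi:\|\phi\|_N<\eta\}$. It suffices to find $\sigma_*\leq R$ and $\phi:[0,\sigma_*]\to\cS$, with $\|\phi\|_N\leq B$, such that
\begin{equation}\label{goal}
\phi(0)=g,\qquad\phi(\sigma_*)\in\cU,\qquad\int_0^{\sigma_*}\|(\partial_\sigma+e(\sigma)^w)\phi\|_N\,d\sigma\leq\eta.
\end{equation}
Let $\cK$ be $\cK_A(C_0)$ or $\cK_B(C_0)$, according to the case in {\bf (iv)}. We claim that
\begin{equation}\label{near}
\begin{gathered}
\text{for each open set $\mathcal O\subset\cE$ containing $\cK$, and all large $K$,}\\
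\text{we have $e(\sigma)\in\mathcal O$ for all $t,z,\sigma$.}
\end{gathered}
\end{equation}
Indeed, $r_\tau/\kappa\to0$ uniformly as $K\to\infty$. So by Lemma \ref{limits}, any sequence of such symbols with $K\to\infty$ has a subsequence converging to a point of $\cK$.

In case \eqref{A}, take $\cB$ and $R$ from Lemma \ref{stable}. The seminorm $|e|_*=\sup_{\psi\in\cB}\|e^w\psi\|_N$ is continuous on $\cE$. Choose $K$ so that every $e(\sigma)$ is at $|\cdot|_*$-distance less than $\eta/(2R)$ from $\cK$. For fixed $(t,z)$, uniform continuity gives a step function $P:[0,R]\to\cK$ with $|e(\sigma)-P(\sigma)|_*\leq\eta/R$. The corresponding solution in Lemma \ref{stable} satisfies \eqref{goal}, and we take $B=\sup_{\psi\in\cB}\|\psi\|_N$.

In case \eqref{B}, $e$ does not depend on $\sigma$. For $P\in\cK$, take $R_P$ and $\phi_P$ from Corollary \ref{stableB}. The set
\[
\mathcal O_P=\Big\{e\in\cE:\ \int_0^{R_P}\|(e-P)^w\phi_P\|_N\,d\sigma<\eta\Big\}
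\]
is an open neighborhood of $P$. Finitely many of these sets cover $\cK$. Apply \eqref{near} to their union, and use $\phi=\phi_P$, $\sigma_*=R_P$ when $e\in\mathcal O_P$. Only finitely many paths occur, so $R$ and $B$ are uniform.
\end{proof}

The next estimate is the maximum principle mentioned in the introduction. Set
\[
I(t,\tau,z)=\int_\tau^t\Lambda(\tau',\chi_{\tau',t}z)\,d\tau'.
\]

\begin{proposition}\label{max}
Given $A\geq1$ and $N\in\bN$, there are $\epsilon,C>0$ with the following property. Let $t_0\in[0,T)$, and let $m>0$ be continuous on $[t_0,T]\times\rdd$ and satisfy
\begin{equation}\label{weight}
m(t,z)\leq A(1+|\zeta|)^Ne^{\epsilon I(t,\tau,z)}\,m(\tau,\chi_{\tau,t}z+\zeta)
\end{equation}
for $t_0\leq\tau\leq t\leq T$ and $z,\zeta\in\rdd$. Then every $u\in C^1([t_0,T];\cS)$ satisfies
\[
\sup_t\|u(t)\|_{M^\infty_{m(t)}}\leq C\Big(\|u(t_0)\|_{M^\infty_{m(t_0)}}+\int_{t_0}^T\|Lu(\tau)\|_{M^\infty_{m(\tau)}}d\tau\Big).
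\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{test} with $\eta=1/(8A)$, and take $\epsilon=(\log2)/R$. Let $\tilde u=e^{-K(t-t_0)}u$ and $f=(L+K)\tilde u=e^{-K(t-t_0)}Lu$. Denote by $Y$ the expression in parentheses in the statement, and put
\[
\mathcal M=\sup_t\|\tilde u(t)\|_{M^\infty_{m(t)}}.
\]
This number is finite, because \eqref{weight} gives $m(t,z)\leq A(1+|z|)^Nm(t,0)$.

Fix $(t,z)$, take $t_*$ and $\varphi$ from the lemma, and let $t_1=\max(t_0,t_*)$. We have $|V_g(U(\tau)^*v)(\zeta)|=|V_gv(z(\tau)+\zeta)|$. Hence \eqref{moyal} and \eqref{weight} give, for $\tau\in[t_1,t]$ and $v,\psi\in\cS$,
\begin{equation}\label{pair}
m(t,z)|\langle U(\tau)^*v,\psi\rangle|\leq2A\|v\|_{M^\infty_{m(\tau)}}\|\psi\|_N.
\end{equation}
By \eqref{frame},
\begin{multline*}
V_g(\tilde u(t))(z)=\langle U(t_1)^*\tilde u(t_1),\varphi(t_1)\rangle+\int_{t_1}^t\langle U^*f,\varphi\rangle\,d\tau\\
-\int_{t_1}^t\big\langle U^*\tilde u,\big(-\partial_\tau+(\overline{c^K})^w\big)\varphi\big\rangle\,d\tau.
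\end{multline*}
Multiply by $m(t,z)$ and use \eqref{pair}. The first term contributes at most $2A\eta\mathcal M$ if $t_1=t_*$, and at most $2ABY$ if $t_1=t_0$. The two integrals contribute at most $2ABY$ and $2A\eta\mathcal M$. Taking the supremum over $(t,z)$ gives $\mathcal M\leq\mathcal M/2+4ABY$. The estimate follows with $C=8ABe^{KT}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The weights $m=(1+|z|)^r$, $r\in\bR$, satisfy \eqref{weight} for suitable $A,N$ and every $\epsilon\geq0$. By \eqref{emb},
\begin{equation}\label{apriori}
\sup_t\|u(t)\|_{Q^{r-d-1}}\leq C_r\Big(\|u(t_0)\|_{Q^r}+\int_{t_0}^T\|Lu\|_{Q^r}d\tau\Big).
\end{equation}
By density this extends to $u\in C^1([t_0,T];Q^{r+k+1})$. Hence solutions are unique in $\bigcup_rC^1([t_0,T];Q^r)$.

After time reversal, the formal adjoint $L^*$ has the form \eqref{L} with symbols $a,-b,-h$, and it satisfies {\bf (i)--(iv)}. So for $v\in C^1([t_0,T];\cS)$ with $v(T)=0$,
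\[
|\langle u_0,v(t_0)\rangle|\leq C_r\|u_0\|_{Q^{r+d+1}}\|L^*v\|_{L^2([t_0,T];Q^{-r})}.
\]
The Hahn--Banach theorem gives $u\in L^2([t_0,T];Q^r)$ such that $\int\langle u,L^*v\rangle\,dt=\langle u_0,v(t_0)\rangle$ for all such $v$. Thus $Lu=0$ in the sense of distributions. The equation shows first that $u$ is continuous in $Q^{r-k-1}$ and then that it is $C^1$ in $Q^{r-2k-2}$. Integration by parts gives $u(t_0)=u_0$. By uniqueness $u$ does not depend on $r$, so $u\in C^1([t_0,T];\cS)$.

To prove \eqref{gabor}, fix $z$, $M\in\bN$ and $0<\delta\leq1$, and take
\[
m(t,w)=(1+|\chi_{t_0,t}w-z|)^M\,(1+\delta I(t,t_0,w))^M.
\]
Let $t_0\le\tau\le t$ and $w'=\chi_{\tau,t}w$. Since the flow is Lipschitz,
\[
1+|\chi_{t_0,t}w-z|\leq C(1+|\zeta|)\big(1+|\chi_{t_0,\tau}(w'+\zeta)-z|\big).
\]
Moreover $I(t,t_0,w)=I(t,\tau,w)+I(\tau,t_0,w')$, and so by \eqref{temperate}
\[
1+\delta I(t,t_0,w)\leq C(1+|\zeta|)^ke^{\delta I(t,\tau,w)}\big(1+\delta I(\tau,t_0,w'+\zeta)\big).
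\]
Thus \eqref{weight} holds with $N=(k+1)M$, with $M\delta$ in place of $\epsilon$, and with $A$ independent of $\delta,z,t_0$. Take the $\epsilon$ given by Proposition \ref{max} for these $A,N$, and then choose $\delta\leq\epsilon/M$.

The norm of $\pi(z)g$ in $M^\infty_{m(t_0)}$ is independent of $z$. Therefore
\[
m(t,w)\,|\langle S(t,t_0)\pi(z)g,\pi(w)g\rangle|\leq C_M.
\]
This implies \eqref{gabor}, because $|\chi_{t_0,t}w-z|\asymp|w-\chi_{t,t_0}z|$. If $h=0$, the flow is the identity, and the characterization of $S^0_{0,0}$ recalled in Section 2 gives the last assertion.
\end{proof}

\section{The semilinear problem: proof of Theorem \ref{thm1}}

We first show that $S=S(t,t_0)$ is bounded on $X$, uniformly in $t,t_0$. The argument follows the one for Fourier integral operators in \cite{cnrfio}. Let $\Psi$ be the flow of $\dot\xi=-\nabla_xh(t,0,\xi)$ from $t_0$ to $t$, and write $\chi=\chi_{t,t_0}$. Then $\langle\Psi\xi\rangle\leq C\langle\xi\rangle$. By \eqref{hcond} and Gronwall's lemma, the frequency component of $\chi(x,\xi)$ differs from $\Psi\xi$ by a bounded amount. So for $z=(x,\xi)$, $w=(y,\eta)$ and every $N$, \eqref{gabor} gives
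\[
|\langle S\pi(z)g,\pi(w)g\rangle|\leq C_N\langle\eta-\Psi\xi\rangle^{-N}\langle w-\chi z\rangle^{-N}.
\]
Take $N>d+s$. For fixed $\xi,\eta$, the last factor has a uniformly bounded integral in $y$. The same is true of its integral in $x$, since $|w-\chi z|\asymp|\chi^{-1}w-z|$. By \eqref{moyal} and Schur's test, for $f\in\cS$,
\[
\|V_g(Sf)(\cdot,\eta)\|_{L^p}\leq C\int\langle\eta-\Psi\xi\rangle^{-N}\|V_gf(\cdot,\xi)\|_{L^p}\,d\xi.
\]
Multiplying by $\langle\eta\rangle^s$ and integrating gives $\|Sf\|_{M^{p,1}_s}\leq C\|f\|_{M^{p,1}_s}$. Since $S$ preserves $\cS$, it extends to $X$.

By \eqref{apriori}, the operators $S(t,t_0)$ are equicontinuous on $\cS$. The equation then shows that, for $f\in\cS$, $S(t,t_0)f$ is Lipschitz in $t$ in every seminorm, uniformly in $t_0$. It is also Lipschitz in $t_0$, because
\[
S(t,t_0)f-S(t,t_0')f=S(t,t_0)\big(f-S(t_0,t_0')f\big),\qquad t_0'\leq t_0\leq t.
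\]
By density, $S(t,t_0)$ is jointly strongly continuous on $X$.

By \eqref{alg}, multiplication by an element of $M^{\infty,1}_s$ maps $\cS$ into $M^{1,1}_s\subset X$, so it is bounded on $X$. Complex conjugation is an isometry of $X$. Summing the power series of $F$, we see that $u\mapsto G(t)F(u)$ maps $X$ into $X$ and vanishes at $0$. This map is continuous in $t$, and it is Lipschitz on each ball, uniformly in $t$.

Let $C_1\geq1$ bound the norms of the $S(t,t_0)$ on $X$, and let $C_2$ be a Lipschitz constant for the nonlinearity on the ball of radius $2C_1\rho$. If $C_1C_2T_0\leq1/2$, the map
\[
u\mapsto S(t,0)u_0+\int_0^tS(t,\tau)\,G(\tau)F(u(\tau))\,d\tau
\]
is a contraction with constant $1/2$ of the ball of radius $2C_1\rho$ in $C([0,T_0];X)$. Its fixed point is the desired solution, and it depends on $u_0$ with Lipschitz constant at most $2C_1$. Gronwall's lemma gives uniqueness in the whole of $C([0,T_0];X)$. \qed

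\section{Necessity: proof of Theorem \ref{thm3}}

Theorem \ref{thm2} shows that (a) implies (b). The Gabor matrix bounds of Section 2 and Young's inequality show that (b) implies (c). Assume (c). We prove the inequality
\begin{equation}\label{strong}
\Lambda_c\leq C(1+\mu_c),
\end{equation}
which contains \eqref{B}.

Let $\cL$ be the set of all limits in $\cE$ of sequences $c_{z_n}/\kappa_n$ with $|z_n|\to\infty$ and $\kappa_n\to\infty$. By Lemma \ref{limits}, $\cL\subset\cP$. A diagonal argument shows that $\cL$ is closed. It is invariant under multiplication by positive numbers, and also under $P\mapsto P_w$, because $(c_{z_n})_w=c_{z_n+w}$.

\begin{lemma}\label{bounded}
For $P\in\cL$ and $\phi_0\in\cS$, equation \eqref{model} has a solution in $C^1([0,\infty);\cS)$ with datum $\phi_0$ which is bounded in $\cS$.
\end{lemma}

\begin{proof}
Let $P=\lim c_{z_n}/\kappa_n$. Passing to a subsequence, we may assume that $|z_{n+1}|\geq2|z_n|$. The weight $m(z)=1+\inf_n|z-z_n|$ satisfies $m(z+\zeta)\leq m(z)(1+|\zeta|)$, and
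\begin{equation}\label{mloc}
m(z_n+\zeta)=1+|\zeta|\quad\text{for }|\zeta|\leq|z_n|/4.
\end{equation}
For each $N$, the data $\pi(z_n)\phi_0$ are bounded in $M^{p,q}_{m^N}$. Let $u_n$ be the corresponding solutions from (c), and put
\[
\phi_n(\sigma)=e^{i\sigma b(z_n)/\kappa_n}\,\pi(z_n)^*u_n(\sigma/\kappa_n),\qquad0\leq\sigma\leq\kappa_nT.
\]
Then $\partial_\sigma\phi_n+(c_{z_n}/\kappa_n)^w\phi_n=0$ and $\phi_n(0)=\phi_0$. By (c) and \eqref{alg},
\[
|V_g(\phi_n(\sigma))(\zeta)|\leq C_N\,m(z_n+\zeta)^{-N}.
\]
In particular $\phi_n$ is bounded in $Q^{-d-1}$, and $\partial_\sigma\phi_n$ is bounded in $Q^{-d-k-2}$. By Ascoli's theorem a subsequence converges in $Q^{-d-k-2}$, locally uniformly on $[0,\infty)$, to a solution $\phi$ of \eqref{model}. By \eqref{mloc},
\[
|V_g(\phi(\sigma))(\zeta)|\leq C_N(1+|\zeta|)^{-N}\quad\text{for all }\sigma,\zeta,N.
\]
So $\phi$ is bounded in $\cS$. It is then continuous in $\cS$ by compactness, and $C^1$ by the equation.
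\end{proof}

Lemmas \ref{bounded} and \ref{degenerate}, together with uniqueness for \eqref{model}, show that
\begin{equation}\label{exclude}
\begin{gathered}
\text{no nonzero $P\in\cL$ satisfies all three conditions}\\
\omega_P=0,\qquad|\nabla P|\leq C(1+P_1),\qquad D_P=0.
\end{gathered}
\end{equation}
We conclude in three steps.

First, if $P\in\cL$ and $P_1=0$, then $P=0$. Otherwise $P$ has degree $j\geq1$. Choose $w$ at which the gradient of the principal part of $P$ is nonzero. As $\rho\to\infty$, the polynomials $\rho^{1-j}P_{\rho w}\in\cL$ converge to $i\ell$, with $\ell$ a nonzero real linear form. This contradicts \eqref{exclude}.

Second, every $P\in\cL$ satisfies $\Lambda_P\leq C(1+P_1)$ for some $C$. Otherwise choose $w_n$ with $\Lambda_P(w_n)/(1+P_1(w_n))\to\infty$. A subsequence of $P_{w_n}/\Lambda_P(w_n)$ converges to some $\tilde P\in\cL$ with $\Lambda_{\tilde P}(0)=1$. All derivatives of the nonnegative quadratic polynomial $P_1$ are $O(1+P_1)$, so $\tilde P_1=0$. This contradicts the first step.

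Third, suppose that \eqref{strong} fails, so that $\Lambda_c(z_n)/(1+\mu_c(z_n))\to\infty$ for some sequence $z_n$. Then $\Lambda_c(z_n)\to\infty$ and $|z_n|\to\infty$. By Lemma \ref{limits}, a subsequence of $c_{z_n}/\Lambda_c(z_n)$ converges to some $P\in\cL$ with $\Lambda_P(0)=1$ and $\mu_P(0)=0$. Hence $P\neq0$ and $\omega_P=0$. By the second step, Lemma \ref{degenerate} applies to $P$. The constant $D_P$ vanishes because $\mu_P(0)=0$. This contradicts \eqref{exclude} and proves Theorem \ref{thm3}. \qed

\begin{remark}\label{rem1}
Neither Hessian term can be omitted from $\mu_c$. For $d=2$, $a=(1+\xi_2^2)(x_1^2+\xi_1^2)$ and $b=0$, we have $\mu_c^0=a+\sqrt8\,(1+\xi_2^2)$, and \eqref{A} holds. However, $|\nabla a|/(1+a)$ is unbounded on the curve $\xi_1=0$, $x_1=1/\xi_2$.

For the symbol \eqref{example}, the trace term is $O(\sqrt a)$ and $a''H_b\cdot H_b=2(1+x^2)b'(x)^2$. If $n=3$, then $|\nabla c|\leq C(1+a+x^2)$, and \eqref{B} holds. If $n>3$, it fails on $\xi=0$, where $|\nabla c|\asymp x^{n-1}$ and $\mu_c\asymp x^{2n/3}$ as $x\to+\infty$. If $n<3$, it fails on $\xi=x^{-1/3}$, where $|\nabla c|\asymp x^{5/3}$ and $\mu_c\asymp x^{4/3}$.
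\end{remark}

\begin{remark}\label{rem2}
Condition \eqref{A} is the exact one if the drift may be modulated in time. Namely, for $a,b$ as in Theorem \ref{thm3}, \eqref{A} holds if and only if $\partial_t+a^w+i\theta(t)b^w$ has property (b) for every continuous real function $\theta$. One direction is Theorem \ref{thm2}. Conversely, \eqref{strong} with $\theta=0$ gives $|\nabla a|+|a''|\leq C(1+\mu^0_c)$. With $\theta=1$ it then gives
\[
|\nabla b|\leq C(1+\mu_c^0)+C(1+\mu_c^0)^{1/3}|\nabla b|^{2/3},
\]
and \eqref{A} follows.
\end{remark}

\begin{remark}\label{rem3}
In {\bf (ii)} one cannot replace $\epsilon a+C_\epsilon$ by $C(1+a)$. Let $d=2$, $b=h=0$, and
\[
a=(1+x_2^2)\,W(x_1,\xi_1),\qquad W=x_1^2\xi_1^2+\delta(1+x_1^4+\xi_1^4).
\]
Then $a>0$ and $|\partial^\alpha a|\leq C_\alpha a$ for all $\alpha$, so \eqref{A} holds. Now $(x_1^2\xi_1^2)^w=((x_1\xi_1)^w)^2-1/4$, and the generator of dilations $(x_1\xi_1)^w$ has spectrum $\bR$. Hence for small $\delta>0$ the globally elliptic operator $W^w$ has an eigenvalue $-\lambda<0$, with a normalized eigenfunction $\psi\in\cS(\bR)$. A Schwartz solution with datum $\psi(x_1)e^{-\langle x_2\rangle}$ would satisfy
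\[
\langle u(t,\cdot,x_2),\psi\rangle=e^{\lambda t(1+x_2^2)-\langle x_2\rangle},
\]
which is impossible for $t>0$.
\end{remark}

\section{Complex potentials: proof of Theorem \ref{thm4}}

Assume \eqref{Vcond}, and write $L$ in the form \eqref{L} with
\[
a=(\re\nu)|\xi|^2+\re V,\qquad b=\im V,\qquad h=(\im\nu)|\xi|^2.
\]
All hypotheses of Theorem \ref{thm1} hold, in case \eqref{A}, except possibly the bound on fourth derivatives in {\bf (ii)}. That bound was used only to place the limits of Lemma \ref{limits} in a compact, conjugation invariant set $\cK$ for which Lemma \ref{stable} holds. We exhibit such a set directly.

Since $|\nabla_\xi c|\leq C\sqrt a$, the limits do not depend on $\xi$. They therefore belong to the compact set $\cK$ of polynomials $P=P(x)$ of degree $<k$ such that
\[
P_2(0)=0,\qquad P_1\geq0,\qquad\Lambda_P(0)=1,\qquad|\nabla P|\leq C_0P_1.
\]
The argument leading to \eqref{allder}, with $P_1$ in place of $\mu_P^0$, shows that $P_1>0$ everywhere. It also gives $|\partial^\alpha P|\leq CP_1$ for $\alpha\neq0$, uniformly on $\cK$.

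For a step function $P(\sigma)\in\cK$, the solution of \eqref{model} with datum $g$ is $\exp(-\int_0^\sigma P)\,g$. With $Y=\int_0^\sigma P_1\geq0$, the derivatives of order $j$ of the exponential are bounded by $C_j(1+Y)^je^{-Y}$. So these solutions lie in a fixed compact subset of $\cS$. Moreover $\re\langle P\psi,\psi\rangle=\int P_1|\psi|^2dx>0$ for $\psi\neq0$. The last paragraph of the proof of Lemma \ref{stable} thus applies to $\cK$. Sections 4 and 5 now go through unchanged, for all $s\geq0$.

Conversely, suppose that the conclusion of Theorem \ref{thm1} holds for $\mathcal N=0$ and some $p$ and $s>0$. We only use that the solutions with data $g(\cdot-y)$, $y\in\rd$, exist on a common interval $[0,T_0]$ and are uniformly bounded in $M^{p,1}_s$.

If \eqref{Vcond} fails, choose $x_n$ with $|\nabla V(x_n)|/(1+\re V(x_n))\to\infty$, and put $\kappa_n=\Lambda_V(x_n)\to\infty$. By Taylor's formula, along a subsequence,
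\[
\kappa_n^{-1}\big(\nu|\xi|^2+V(x_n+x)-i\im V(x_n)\big)\to P(x)\quad\text{in }\cE,
\]
where $P$ is a nonzero polynomial with $P(0)=0$. Rescale the solutions as in Lemma \ref{bounded}, with $z_n=(x_n,0)$ and $\phi_0=g$. The functions $\phi_n(\sigma)$ are uniformly bounded in $M^{p,1}_s$, since this space is translation invariant. They are therefore uniformly bounded in the H\"older space $C^{s'}(\rd)$, $s'=\min(s,1/2)$, which contains $M^{\infty,1}_s$.

As in Lemma \ref{bounded}, a subsequence converges to a solution of $\partial_\sigma\phi+P\phi=0$, $\phi(0)=g$. This solution is $\phi(\sigma)=e^{-\sigma P}g$, and it is bounded in $C^{s'}$ for $\sigma\geq0$. Choose $y_j\to0$ with $P(y_j)\neq0$, and let $\sigma_j=1/|P(y_j)|$. Then
\[
\liminf_{j\to\infty}|\phi(\sigma_j,y_j)-\phi(\sigma_j,0)|\geq g(0)\min_{\theta\in\mathbb C,\ |\theta|=1}|e^\theta-1|>0.
\]
This contradicts the H\"older bound. \qed

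\end{document}
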